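\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Theta Lifting to the Loop Group of $\GL_n$]{A Short Proof of the Theta Lifting Formula for the Loop Group of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

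\begin{abstract}
We give a short proof of the theorem of Chen and Zhu that the theta lifting of a cusp form on $\GL_n$ to the loop group of $\GL_n$ is an Eisenstein series. The proof stays in the Schr\"odinger model and replaces the analysis of orbital integrals by one averaging lemma.
\end{abstract}
\maketitle

\section{Introduction}

Theta lifting transfers automorphic forms between the members of a dual pair by integration against a theta function. Garland and Zhu \cite{GZ1,GZ2} extended this construction to loop groups and proved a Siegel--Weil formula. Liu and Zhu \cite{LZ2} then obtained the tower property for symplectic-orthogonal pairs. For the pair $(\GL_n,\GL_n)$, whose classical theory can be found in \cite{GJ,Wa}, Chen and Zhu \cite{CZ} showed that a cusp form lifts to a loop Eisenstein series. The purpose of this paper is to give a simpler proof of their theorem.

We first fix the notation needed for the statement. Let $\psi$ be a non-trivial character of $\BQ\backslash\BA$, where $\BA$ denotes the adeles of $\BQ$. Write $\BA\pair{t}$ for the restricted product of the fields $\BQ_p((t))$, $p\le\infty$, with respect to the rings $\BZ_p((t))$, and $\BA\pair{t}_+$ for its subring of power series. Put
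\[
K=\BQ\pair{t}=\BQ((t))\cap\BA\pair{t},\qquad \CO=\BQ\pair{t}_+=K\cap\BQ[[t]].
\]
Then $\CO$ is a discrete valuation ring with fraction field $K$, uniformizer $t$ and residue field $\BQ$.

Let $n\ge2$, and consider the dual pair $(\GL_n,\GL_n)$ acting on the symplectic space $W=M_n(\BQ)\oplus M_n(\BQ)$. The metaplectic loop group $\widetilde\Sp(W_\BA\pair{t})$ has a Weil representation $\omega$ on functions on $V_{-,\BA}$, where $V_-=W[t^{-1}]t^{-1}$. It preserves a class $\CS'(V_{-,\BA})$ of functions for which $\theta(f)=\sum_{v\in V_-}f(v)$ converges (see Section \ref{S2}). The first member of the pair gives a subgroup $\widetilde\GL_n(\BA\pair{t})$ of the metaplectic group, and this subgroup contains $\GL_n(K)$. From the second member we take
\[
H=\{h\in\GL_n(\BA\pair{t}_+):|\det h(0)|=1\},\qquad [H]=\GL_n(\CO)\backslash H .
\]
Let $\GL_n(\BA)^1$ be the kernel of $|\det|$, and let $\varphi$ be a cuspidal automorphic form on $[\GL_n]=\GL_n(\BQ)\backslash\GL_n(\BA)^1$. As usual, $\varphi$ is finite under a maximal compact subgroup and under the center of the enveloping algebra. Set $\varphi(h)=\varphi(h(0))$ for $h\in H$. For $f\in\CS'(V_{-,\BA})$ and $g\in\widetilde\GL_n(\BA\pair{t})$, the theta lifting of $\varphi$ is
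\begin{equation}\label{Theta}
\Theta_f(\varphi,g)=\int_{[H]}\theta(\omega(h)\omega(g)f)\,\varphi(h)\,dh .
\end{equation}

The Eisenstein series is built from the function
\begin{equation}\label{I}
I_f(\varphi,g)=\int_{\GL_n(\BA)^1}\Big(\int_{M_n(\BA)}(\omega(g)f)(0,yt^{-1})\,\psi(\tr(ay^\tp))\,dy\Big)\varphi(a)\,da ,
\end{equation}
where $\tp$ denotes transposition. Let $L_0=\CO^n$, viewed as column vectors. The map $r\mapsto r^\tp L_0$ identifies $\GL_n(\CO)\backslash\GL_n(K)$ with the set of $\CO$-lattices in $K^n$. For $M\ge0$ and $N\ge1$, let $\Gamma_{M,N}$ be the set of cosets $r$ with
\[
t^{N-1}L_0\subseteq r^\tp L_0\subseteq t^{-M}L_0 .
\]
These sets exhaust the coset space. As in \cite[Section 6.2]{CZ}, the Eisenstein series is summed along this exhaustion:
\begin{equation}\label{E}
E_f(\varphi,g)=\sum_{r\in\GL_n(\CO)\backslash\GL_n(K)}I_f(\varphi,rg)
:=\lim_{M,N\to\infty}\ \sum_{r\in\Gamma_{M,N}}I_f(\varphi,rg).
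\end{equation}

\begin{thm}[Chen--Zhu]\label{main}
Let $f\in\CS'(V_{-,\BA})$ and $g\in\widetilde\GL_n(\BA\pair{t})$. Each sum over $\Gamma_{M,N}$ in \eqref{E} converges absolutely, the limit exists, and
\[
\Theta_f(\varphi,g)=E_f(\varphi,g).
\]
\end{thm}

The proof in \cite{CZ} constructs a second model of the representation, following Kapranov \cite{Ka}, on compatible families of functions twisted by torsors of measures. It shows that the two models are isomorphic and then unfolds each truncation of the theta series into orbital integrals. Finally it determines which of these vanish and how the others depend on the truncation. We keep from \cite{CZ} the truncation and its partial Fourier transform, and replace the rest by two observations.

First, this Fourier transform is the operator $\omega(t^N)$ of a scalar matrix (cf.\ \cite{Z}), and $t^N$ belongs to the group over which the Eisenstein series is summed. On the theta side, it moves the truncated series to a subspace on which $H$ acts by linear substitutions. On the Eisenstein side, it only shifts the index of summation. Hence no second model is needed, and the group law accounts for the dependence on $N$.

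Second, we sort the vectors of that subspace by the $\CO$-module they generate, a device used for orthogonal groups in \cite[Section 5]{GZ1}. Once a vector is fixed modulo $t$ in this module, the deepest congruence subgroup that acts non-trivially acts by translations. A short induction then evaluates the integral over the pro-unipotent radical of $H$, with no stabilizers or orbit measures (Lemma \ref{average}). What remains is the classical rank argument of Godement and Jacquet \cite{GJ}.

Section \ref{S2} recalls the Weil representation, Section \ref{S3} specializes it to our dual pair, and Section \ref{S4} proves Theorem \ref{main}. Both proofs presuppose that \eqref{Theta} converges absolutely. For this \cite{CZ} refers to \cite{LZ2}, which treats orthogonal groups, so we supply a proof for $\GL_n$ in an appendix.

\section{Weil Representation}\label{S2}

This section collects definitions and known facts from \cite{Z,LZ1,GZ2}.

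\subsection{Local theory}
Extend scalars to $\BQ_p$, $p\le\infty$. The residue at $t=0$ of the symplectic form of $W$ is a symplectic form $\pair{\,,}$ on $W((t))$. The subspaces $V_-$ and $V_+=W[[t]]$ are complementary Lagrangians, and we write $w=w_-+w_+$ accordingly. Let $\CS(V_-)$ consist of the functions that are Schwartz on every finite dimensional subspace of $V_-$. The Heisenberg group of $W((t))$ acts on it, with $V_-$ acting by translations and $V_+$ by multiplication by characters.

For $g\in\Sp(W((t)))$, acting on the right, the space $(V_+g)_-$ has finite dimension. A Haar measure on it defines the operator
\begin{multline}\label{T}
(T(g)f)(v)=\int_{(V_+g)_-}\psi\Big(\tfrac12\pair{(vg)_-,(vg)_+}+\tfrac12\pair{w_-,w_+}+\pair{w_-,(vg)_+}\Big)\\
\times f\big((vg)_-+w_-\big)\,dw_- .
\end{multline}
Here $w\in V_+g$ is any vector with projection $w_-$; the integrand does not depend on this choice. If $V_+g=V_+$ we give the point $0$ mass one, so that
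\begin{equation}\label{T0}
(T(g)f)(v)=\psi\big(\tfrac12\pair{(vg)_-,(vg)_+}\big)\,f((vg)_-).
\end{equation}
By \cite{Z}, $T$ is a projective representation, and conjugation by $T(g)$ induces the action of $g$ on the Heisenberg group. The resulting representation of a central extension is the local Weil representation.

\subsection{Global theory}
For $p<\infty$ let $\phi_{0,p}$ be the characteristic function of $W_{\BZ_p}[t^{-1}]t^{-1}$. Let $\phi_{0,\infty}(\sum v_jt^{-j})=\exp(-c\sum|v_j|^2)$ be the standard Gaussian, with $c>0$ determined by $\psi$. The representation $\omega$ is the restricted tensor product of the local representations with respect to the $\phi_{0,p}$. Call $\phi=\otimes\phi_p$ \emph{basic} if
\begin{itemize}
\item for $p<\infty$, the function $\phi_p$ is bounded and is fixed by the Heisenberg action of $p^mW_{\BZ_p}((t))$ for some $m$, and $\phi_p=\phi_{0,p}$ for almost all $p$;
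\item $\phi_\infty$ is $\phi_{0,\infty}$ times a polynomial in finitely many coordinates.
\end{itemize}
An idele $q$ acts by loop rotation:
\[
(q\cdot f)(v)=f(vq),\qquad (x(t),y(t))q=(x(t/q),q^{-1}y(t/q)).
\]
The class $\CS'(V_{-,\BA})$ consists of the functions $q\cdot f$, where $|q|>1$ and $f$ is a finite linear combination of $\omega$-translates of basic functions. It is stable under $\omega$ because rotations normalize the loop group.

\begin{thm}[{\cite{Z}, \cite[Theorem 3.1]{LZ1}, \cite[Section 2.3]{GZ2}}]\label{theta}
The metaplectic extension splits over $\Sp(W\otimes K)$. On $\CS'(V_{-,\BA})$ the series $\theta$ is absolutely convergent and is invariant under this subgroup.
\end{thm}

Whenever $A$ is a finite dimensional $\BQ$-vector space, $A_\BA$ carries the Haar measure for which $A\backslash A_\BA$ has volume one. These measures are compatible with rational isomorphisms and with exact sequences.

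\section{Theta Lifting}\label{S3}

\subsection{The Dual Pair}
Let $X=M_n(K)$, $X_+=M_n(\CO)$ and $X_-=M_n(\BQ)[t^{-1}]t^{-1}$. We identify $X_-$ with $X/X_+$, and let $X_N=t^{-N}X_+/X_+$ be the subspace of elements with a pole of order at most $N$. The pairing $(x\,|\,y)=\Res\,\tr(xy^\tp)$ vanishes on $X_-\times X_-$ and on $X_+\times X_+$. The symplectic form on $X\oplus X$ is
\[
\pair{(x,y),(x',y')}=(x\,|\,y')-(x'\,|\,y),
\]
and the two members of the dual pair act by
\[
(x,y)g=(g^\tp x,\,g^{-1}y),\qquad (x,y)h=(xh,\,yh^*),\qquad h^*=(h^\tp)^{-1}.
\]
For $h\in H$ the operator $\omega(h)$ is given by \eqref{T0}.

For $\gamma\in\GL_n(K)$ in the first member, $\omega(\gamma)$ is the adelic operator \eqref{T} formed with the measure fixed above. We recall the reason for this normalization. The two operators are proportional, so by Theorem \ref{theta} it is enough that $T(\gamma)$ preserve $\theta$. Write $\gamma=k\delta k'$, where $k,k'\in\GL_n(\CO)$ and $\delta$ is diagonal with powers of $t$ as entries. Then $T(\gamma)=T(k)T(\delta)T(k')$, as one sees by evaluating these proportional operators at $v=0$ and substituting $w\mapsto wk'$. Now $T(k)$ and $T(k')$ permute the terms of $\theta$. The operator $T(\delta)$ is a Fourier transform in finitely many coordinates followed by a relabelling of coordinates, so it preserves $\theta$ by Poisson summation.

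We need three special cases of \eqref{T}. From now on $\omega(t^N)$ refers to the scalar matrix $t^N$ in the first member of the pair.

\begin{lem}
Let $f\in\CS'(V_{-,\BA})$ and $x,y\in X_{-,\BA}$. Let $h\in H$ and $N\ge1$, and let $\gamma\in\GL_n(K)$ satisfy $\gamma^{-1}\in X_+$. Then
\begin{align}
(\omega(h)f)(x,y)&=\psi(-(xh\,|\,y'))\,f((xh)_-,y'),\qquad y'=(yh^*)_-,\label{Fh}\\
(\omega(t^N)f)(x,0)&=\int_{X_{N,\BA}}\psi(-(t^Nx\,|\,y))\,f((t^Nx)_-,y)\,dy,\label{Ft}\\
(\omega(\gamma)f)(x,0)&=\int_{(\gamma^\tp X_+/X_+)_\BA}f((\gamma^\tp x)_-+z,0)\,dz.\label{Fg}
\end{align}
\end{lem}

\begin{proof}
For \eqref{Fh}, the argument of $\psi$ in \eqref{T0} is
\[
\tfrac12((xh)_-\,|\,(yh^*)_+)-\tfrac12((xh)_+\,|\,y'),
\]
and these two pairings have sum $(xh\,|\,yh^*)=(x\,|\,y)=0$. For \eqref{Ft}, we have $(V_+t^N)_-=0\oplus X_N$. Taking $w=(0,y)$ in \eqref{T} leaves only the third term of the phase. For \eqref{Fg}, we have $(V_+\gamma)_-=(\gamma^\tp X_+/X_+)\oplus0$. Taking $w=(z,0)$, all the vectors in \eqref{T} lie in the isotropic first summand, so there is no phase.
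\end{proof}

\subsection{Theta Liftings}
Let $U(\BA)$ be the kernel of $h\mapsto h(0)$ on $H$, and let $U(\BQ)=1+tM_n(\CO)$. The quotient $[U]=U(\BQ)\backslash U(\BA)$ is compact and has a right invariant probability measure $du$. The measure in \eqref{Theta} is
\[
\int_{[H]}\Psi(h)\,dh=\int_{[\GL_n]}\int_{[U]}\Psi(ua)\,du\,da,
\]
with the same Haar measure $da$ as in \eqref{I}. The lifting is well defined by the following statement, which is proved in the appendix.

\begin{prop}\label{conv}
For $f\in\CS'(V_{-,\BA})$, the function $|\varphi(h)|\sum_{v\in V_-}|(\omega(h)f)(v)|$ is integrable on $[H]$.
\end{prop}

We use this only for the final passage to the limit. Before that, every theta series is the sum of a Schwartz function over rational points of a finite dimensional space. The sum of the absolute values of its terms at $h=ua$ has moderate growth in $a$, uniformly in $u$, while $\varphi$ decreases rapidly. This justifies the rearrangements in Section \ref{S4} and the absolute convergence of
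\[
J(f)=\int_{\GL_n(\BA)^1}f(t^{-1}a,0)\,\varphi(a)\,da .
\]
By \eqref{Ft}, the inner integral in \eqref{I} is $(\omega(t)\omega(g)f)(-t^{-1}a,0)$. Since $\varphi(-a)=\varphi(a)$, we get
\begin{equation}\label{IJ}
I_f(\varphi,g)=J(\omega(t)\omega(g)f).
\end{equation}

\section{Computation of the Lifting}\label{S4}

We first write the truncated theta series as a sum over the subspace $y=0$. We then integrate it over $[U]$ and over $[\GL_n]$.

\subsection{Step 1: Poisson Summation}
Put
\[
\theta_{M,N}(f)=\sum_{x\in X_M}\sum_{y\in X_N}f(x,y).
\]

\begin{lem}\label{poisson}
For $f\in\CS'(V_{-,\BA})$ and $h\in H$,
\[
\theta_{M,N}(\omega(h)f)=\sum_{x\in X_{M+N}}(\omega(t^N)f)((xh)_-,0).
\]
\end{lem}

\begin{proof}
Put $z=t^Nx$. As $x$ runs over $X_{M+N}$, the part $z_-$ runs over $X_M$, and $z_+$ runs independently over the matrix polynomials of degree less than $N$. These polynomials form the dual space of $X_N$. By \eqref{Ft} and Poisson summation in $y$,
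\[
\theta_{M,N}(\omega(h)f)=\sum_{x\in X_{M+N}}(\omega(t^N)\omega(h)f)(x,0).
\]
With $y'=(yh^*)_-$ we have $(z\,|\,y)=(z_+\,|\,y)=(z_+h\,|\,y')$. Hence \eqref{Fh} and \eqref{Ft} give
\[
(\omega(t^N)\omega(h)f)(x,0)=\int_{X_{N,\BA}}\psi(-(zh\,|\,y'))\,f((zh)_-,y')\,dy .
\]
The substitution $y\mapsto y'$ has modulus $|\det h(0)|^{-nN}=1$, and $zh\equiv t^N(xh)_-$ modulo $t^N$. So this integral is $(\omega(t^N)f)((xh)_-,0)$.
\end{proof}

\subsection{Step 2: Averaging}
If $B$ is an $\CO$-module of finite length, then $M_n(\CO)$ acts on the right on the space $B^n$ of rows with entries in $B$. Likewise $H$ acts on $B^n_\BA$.

\begin{lem}\label{average}
Suppose that the entries of $x\in B^n$ generate $B$. Then for every Schwartz function $F$ on $B^n_\BA$,
\[
\int_{[U]}\sum_{z\in(tB)^n}F((x+z)u)\,du=\int_{(tB)^n_\BA}F(x+z)\,dz .
\]
\end{lem}

\begin{proof}
The left side makes sense because $U(\BQ)$ permutes $x+(tB)^n$. We use induction on the length of $B$. If $tB=0$, both sides equal $F(x)$.

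Otherwise choose $k\ge1$ such that $D=t^kB$ is non-zero and $tD=0$. The entries of $t^kx$ span $D$ over $\BQ$, so every $v\in D^n_\BA$ equals $t^kxb$ for some $b\in M_n(\BA)$. Since $(x+z)u\equiv x$ modulo $(tB)^n_\BA$,
\[
(x+z)u\,(1+t^kb)=(x+z)u+v .
\]
By the right invariance of $du$, the left side is unchanged when $F$ is translated by $v$. Now average over $v\in D^n\backslash D^n_\BA$. As $u$ fixes $D^n$ pointwise, the left side becomes
\[
\int_{[U]}\sum_{z\in(tB/D)^n}\overline F((x+z)u)\,du,\qquad\text{where}\quad\overline F(w)=\int_{D^n_\BA}F(w+v)\,dv .
\]
The induction hypothesis for $B/D$ and $\overline F$ finishes the proof.
\end{proof}

\subsection{Step 3: Unfolding}

\begin{prop}\label{half}
For $f\in\CS'(V_{-,\BA})$ and $R\ge1$,
\[
\int_{[H]}\sum_{x\in X_R}f((xh)_-,0)\,\varphi(h)\,dh=\sum_{\gamma\in\Gamma_{R-1,1}}J(\omega(\gamma)f).
\]
The terms on the right do not depend on the coset representatives, and their sum converges absolutely.
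\end{prop}

\begin{proof}
The columns of $x\in X_R$ generate a submodule $B=L/L_0$ of $t^{-R}L_0/L_0$. It does not change when $x$ is multiplied on the right by an element of $\GL_n(\CO)$. The left side is therefore an absolutely convergent sum of contributions $c_B$, one for each submodule $B$.

Fix $B$ and choose a $\BQ$-basis of $B/tB=L/(tL+L_0)$, which has dimension $d\le n$. This identifies $(B/tB)^n$ with the space of $d\times n$ matrices. By Nakayama's lemma, the columns of $x\in B^n$ generate $B$ exactly when the image $\xi$ of $x$ in $(B/tB)^n$ has rank $d$. Define a Schwartz function on $(B/tB)^n_\BA$ by
\[
F_B(x)=\int_{(tB)^n_\BA}f(x+z,0)\,dz .
\]
For $a\in\GL_n(\BA)^1$, apply Lemma \ref{average} to the function $x\mapsto f(xa,0)$ and to a lift of each $\xi$. Since $a$ preserves the measure on $(tB)^n_\BA$, we obtain
\[
c_B=\int_{[\GL_n]}\ \sum_{\substack{\xi\in M_{d\times n}(\BQ)\\ \operatorname{rank}\xi=d}}F_B(\xi a)\,\varphi(a)\,da .
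\]

If $d=0$ then $c_B=0$, because cusp forms are orthogonal to constants when $n\ge2$.

If $0<d<n$, group the matrices $\xi$ by their row space. Let $P$ be the parabolic subgroup stabilizing the row space of $(1_d\ \,0)$. Then
\[
c_B=\int_{P(\BQ)\backslash\GL_n(\BA)^1}\ \sum_{m\in\GL_d(\BQ)}F_B\big((m\ \,0)a\big)\,\varphi(a)\,da .
\]
The adelic unipotent radical of $P$ fixes each $(m\ \,0)$, so $c_B=0$ by cuspidality.

Finally, $d=n$ holds exactly when $L_0\subseteq tL$. Writing $tL=\gamma^\tp L_0$ puts these $B$ in bijection with the cosets $\gamma\in\Gamma_{R-1,1}$. For any representative $\gamma$ we have $\gamma^{-1}\in X_+$ and $(tB)^n=\gamma^\tp X_+/X_+$. Take the columns of $t^{-1}\gamma^\tp$ as the basis of $B/tB=L/tL$. Then \eqref{Fg} says that $F_B(a)=(\omega(\gamma)f)(t^{-1}a,0)$, and unfolding the sum over $\xi\in\GL_n(\BQ)$ gives $c_B=J(\omega(\gamma)f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
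Replacing $f$ by $\omega(g)f$, we may assume $g=1$. Apply Lemma \ref{poisson}, and then Proposition \ref{half} to $\omega(t^N)f$ with $R=M+N$. This gives
\[
\int_{[H]}\theta_{M,N}(\omega(h)f)\,\varphi(h)\,dh
=\sum_{\gamma\in\Gamma_{M+N-1,1}}J(\omega(\gamma t^N)f)
=\sum_{r\in\Gamma_{M,N}}I_f(\varphi,r),
\]
where the last step is \eqref{IJ} with $r=t^{N-1}\gamma$. The sums converge absolutely by Proposition \ref{half}. As $M,N\to\infty$, the left side tends to $\Theta_f(\varphi,1)$ by Proposition \ref{conv} and dominated convergence.
\end{proof}

\appendix
\section{Convergence of the Theta Integral}

Here we prove Proposition \ref{conv}; nothing from Section \ref{S4} is used. By reduction theory, every point of $[\GL_n]$ has a representative $sk$, where $k$ lies in a fixed compact set and $s=\diag(s_1,\dots,s_n)\in\SL_n(\BR)$ has positive entries with $s_i/s_{i+1}\ge\frac12$. Put
\[
Y=2+\max_i\,s_i/s_{i+1},
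\]
so that $s_i^{\pm1}\le Y^n$. The two lemmas below show that the function in Proposition \ref{conv} is bounded. This suffices, since $[H]$ has finite volume.

The first lemma adapts the Fourier argument of \cite{Z,LZ1}. Refinements of rapid decay such as the second were used for loop Eisenstein series in \cite{GMP}, where stronger estimates are discussed.

\begin{lem}
For $f\in\CS'(V_{-,\BA})$ there is a constant $C$ such that
\[
\sum_{v\in V_-}|(\omega(h)f)(v)|\le\exp(C\log^2Y)\qquad\text{whenever }h(0)=sk .
\]
\end{lem}

\begin{proof}
We may take $f=q\cdot\omega(g)\phi$ with $\phi$ basic. The Iwasawa decomposition gives $g=b\kappa$, where $b$ lies over $\Sp(W_\BA\pair{t}_+)$ and $\kappa=(\kappa_p)$ has the following properties \cite[Sections 2.2, 2.3 and 3]{GZ2}.
\begin{itemize}
\item For almost all $p$, the element $\kappa_p$ fixes $\phi_{0,p}$.
\item For every $p<\infty$, the function $\omega(\kappa_p)\phi_p$ is bounded and is supported in $p^{-m}W_{\BZ_p}[t^{-1}]t^{-1}$ for some $m$.
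\item The element $\kappa_\infty$ lies over $\Sp(W_\BR[t,t^{-1}])$ and fixes $\phi_{0,\infty}$ up to a scalar.
\end{itemize}
By the last property, $\kappa_\infty$ normalizes the algebra generated by the coordinates and the partial derivatives, and $\omega(\kappa_\infty)\phi_\infty$ is again a polynomial times $\phi_{0,\infty}$. Altogether,
\[
\Big|(\omega(\kappa)\phi)\Big(\sum_jv_jt^{-j}\Big)\Big|\ll\prod_j\chi(v_j),
\]
where $\chi$ is the function on $W_\BA$ given by a Gaussian $e^{-c'|\cdot|^2}$ times the characteristic function of $\ell^{-1}W_{\widehat\BZ}$, for some $c'>0$ and some integer $\ell\ge1$.

By \eqref{T0}, $|(\omega(h)f)(v)|$ is a fixed multiple of $|(\omega(\kappa)\phi)((vhqb)_-)|$. The coefficient of $t^{-j}$ in $vhqb$ is $q^jv_jsk\beta$ plus a linear function of the $v_i$ with $i>j$. Here $\beta\in\GL(W_\BA)$ depends only on $q$ and $b$. The Fourier transform of $\chi$ is non-negative, so Poisson summation gives
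\[
\sum_{w\in W}\chi(wA+w_0)\le\sum_{w\in W}\chi(wA)\qquad(A\in\GL(W_\BA),\ w_0\in W_\BA).
\]
Restrict $v$ to have a pole of order at most $N$, sum over $v_1,v_2,\dots,v_N$ in this order, and let $N\to\infty$. Since $\chi(0)=1$, we get
\[
\sum_{v\in V_-}|(\omega(h)f)(v)|\ll\prod_{j\ge1}\ \sum_{w\in W}\chi(q^jw\,sk\beta).
\]
The right side is unchanged when $q$ is multiplied by an element of $\BQ^\times\widehat\BZ^\times$, so we may take $q$ real and greater than $1$. The finite places then confine $w$ to a lattice independent of $j$, $s$ and $k$, and at the real place $|w\,sk\beta|\gg Y^{-n}|w|$. As $\sum_{m\in\BZ}e^{-m^2x^2}\le1+2/x$ for $x>0$, the $j$-th factor is at most $(1+C'Y^nq^{-j})^{2n^2}$. The factors with $q^j\le Y^n$ are $O(\log Y)$ in number and of size $Y^{O(1)}$. The product of the others is bounded.
\end{proof}

\begin{lem}\label{decay}
For every $C>0$, the function $|\varphi(sk)|\exp(C\log^2Y)$ is bounded.
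\end{lem}

\begin{proof}
Let $S_m$ be the supremum of $|Z_1\cdots Z_m\varphi|$ over $\GL_n(\BA)^1$ and over all $Z_i$ in the unit ball of $\mathfrak{sl}_n(\BR)$. Cusp forms are bounded, so $S_0<\infty$. Let $\rho$ denote right translation. By \cite[Theorem 1]{HC}, every neighborhood of $1$ in $\SL_n(\BR)$ supports a test function $\alpha$ with $\varphi=\rho(\alpha)\varphi$. Given $\varepsilon>0$, choose $\alpha$ so that $\|\Ad(g^{-1})\|\le e^\varepsilon$ on its support. Put $Z^g=\Ad(g^{-1})Z$ and $\alpha_Z(g)=\frac{d}{d\tau}\alpha(e^{-\tau Z}g)|_{\tau=0}$. Then
\[
Z_1\cdots Z_m\varphi=\int\alpha_{Z_m}(g)\,\rho(g)\big(Z_1^g\cdots Z_{m-1}^g\varphi\big)\,dg .
\]
Hence $S_m\le C_\varepsilon e^{\varepsilon m}S_{m-1}$, and so $S_m\le S_0C_\varepsilon^me^{\varepsilon m^2}$.

Choose $i$ with $s_i/s_{i+1}$ maximal, and consider the function
\[
x\longmapsto\varphi\left(\begin{pmatrix}1_i&x\\0&1_{n-i}\end{pmatrix}sk\right),\qquad x\in M_{i\times(n-i)}(\BR).
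\]
It is periodic under a lattice independent of $s$ and $k$, and it has mean zero by cuspidality. A periodic function of mean zero is bounded by a constant times the supremum of its first derivatives, and these again have mean zero. Moving a derivative in $x$ past $sk$ turns it into an element of $\mathfrak{sl}_n(\BR)$ of norm $O(Y^{-1})$. Therefore $|\varphi(sk)|\le(C'/Y)^mS_m$ for all $m\ge0$. Taking $m=\lfloor(\log Y)/(2\varepsilon)\rfloor$ gives
\[
|\varphi(sk)|\le S_0\exp\Big(-\frac{\log^2Y}{4\varepsilon}+O_\varepsilon(\log Y)\Big),
\]
and $\varepsilon$ is arbitrary.
\end{proof}

\begin{rmk}
Lemma \ref{decay} takes the place of the appeal to polynomial growth in \cite[Section 1]{CZ}, because the theta function can grow faster than any polynomial. Take $f=q\cdot\otimes\phi_{0,p}$ with $q>1$ real, and $h=\diag(y,1,\dots,1,y^{-1})\in\SL_n(\BR)$. Then $\theta(\omega(h)f)$ is at least $\prod_{j\ge1}\sum_{m\in\BZ}e^{-c(mq^j/y)^2}$, and the logarithm of this product has order $\log^2y$ as $y\to\infty$.
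\end{rmk}

\begin{thebibliography}{GMP}

\bibitem[CZ]{CZ} Y. Chen and Y. Zhu, \emph{Theta liftings for $(\GL_n,\GL_n)$ type dual pairs of loop groups}, arXiv:2111.09195.

\bibitem[GMP]{GMP} H. Garland, S. D. Miller and M. M. Patnaik, \emph{Entirety of cuspidal Eisenstein series on loop groups}, arXiv:1304.4913.

\bibitem[GZ1]{GZ1} H. Garland and Y. Zhu, \emph{On the Siegel--Weil theorem for loop groups, I}, Duke Math. J. \textbf{157} (2011), 283--336.

\bibitem[GZ2]{GZ2} H. Garland and Y. Zhu, \emph{On the Siegel--Weil theorem for loop groups, II}, Amer. J. Math. \textbf{133} (2011), 1663--1712.

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HC]{HC} Harish-Chandra, \emph{Discrete series for semisimple Lie groups, II}, Acta Math. \textbf{116} (1966), 1--111.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.

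\bibitem[LZ1]{LZ1} D. Liu and Y. Zhu, \emph{On the theta functional of Weil representations for symplectic loop groups}, J. Algebra \textbf{324} (2010), 3115--3130.

\bibitem[LZ2]{LZ2} D. Liu and Y. Zhu, \emph{Theta lifting for loop groups}, Duke Math. J. \textbf{171} (2022), 2799--2840.

\bibitem[Wa]{Wa} T. Watanabe, \emph{Global theta liftings of general linear groups}, J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 699--711.

\bibitem[Z]{Z} Y. Zhu, \emph{Theta functions and Weil representations of loop symplectic groups}, Duke Math. J. \textbf{143} (2008), 17--39.

\end{thebibliography}

\end{document}
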